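# Recovering the Tail of Inefficiency under Unknown Noise in Stochastic Frontier Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the noise in a stochastic frontier model has heavier tails than inefficiency, the extreme value limits of the composed error say nothing further about inefficiency. We show that its tail can nevertheless be recovered from a single cross-section. The noise need only be symmetric and independent of inefficiency. The distribution of inefficiency is then not identified, but its tail is. We construct a confidence set that is valid in finite samples for every such noise. It yields a consistent test that inefficiency is thin-tailed, and a simultaneous band for its tail probabilities. We also find the minimax rate for the tail index. The rate is polynomial however heavy the noise, and under Student-t noise it would not improve if the noise distribution were known.

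## 1 Introduction

Stochastic frontier analysis (SFA) attributes a firm's distance from a frontier partly to noise, $W$, and partly to inefficiency, $U\ge0$. Since Aigner et al. (1977), the two have usually been separated by parametric assumptions. These assumptions decide how many firms are judged very inefficient, so it matters whether data can check them in the tail.

Horrace and Wang (2020) approach this question with extreme value theory. They test whether $W$ is thin-tailed and, for symmetric $W$, whether $U$ has a heavier tail than $W$. Their test that $U$ is thin-tailed requires thin-tailed noise, which they reject for US banks. The obstacle is that a sum inherits the heavier tail of its summands. For the same reason, work on extremes under measurement error takes the error to be lighter than the signal (Kim and Kokoszka, 2020), vanishing (Morozov, 2025), or Gaussian (Yue et al., 2026). Deconvolution with unknown symmetric error instead restricts the signal so that its whole distribution is identified (Delaigle and Hall, 2016; Florens et al., 2020). Specification tests such as those of Wang et al. (2011) and Cheng et al. (2024) concern parametric families.

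Our approach rests on symmetry. Subtracting an independent copy of $U$ from $W+U$ gives a symmetric variable, whatever the noise. Hunter et al. (2007) use this device to identify and estimate finitely supported mixing distributions; see also Kagan et al. (1999). In our setting many distributions may symmetrize the data. We prove that those bounded below share a common tail, and that this conclusion is stable under sampling error.

The resulting precision can be stated simply. For regular heavy tails, $\mathbb P(U>x)$ can be learned as long as it exceeds, by an iterated logarithm, the standard error of the empirical tail of the composed error. If $U$ and $W$ have tails of order $x^{-\alpha}$ and $x^{-\beta}$, and $\rho$ is the second-order parameter of $U$, the minimax rate for $\alpha$ is
$$
n^{-\rho/(2\rho+2\alpha-\min(\alpha,\beta))}.
$$
For $\beta\ge\alpha$ this is the noise-free rate of Hall and Welsh (1984). No symmetric noise, even one without any moments, can halve the exponent.

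Section 2 develops the results, Section 3 works through an example, and Section 4 discusses limitations. Proofs are collected in Appendix A.

## 2 Inference on Tail Behavior

We first treat an observed composed error, and turn to regression residuals in Section 2.4.

### 2.1 The case with no covariates

Let $Z_i=\delta+W_i+U_i$ for $i=1,\dots,n$, with unknown intercept $\delta$. This is a cost frontier; for a production frontier, change the sign of the data. Put $V=\delta+U$ and $S(x)=\mathbb P(V>x)$. Let $F$ be the CDF of $Z$, let $\varphi_X$ be the characteristic function of $X$, and write $\bar G=1-G$ for any CDF $G$.

**Assumption 1**

(i) $(U_i,W_i)$ is i.i.d., with $U_i$ independent of $W_i$.

(ii) $U_i\ge0$.

(iii) $W_i$ is symmetric about zero.

No moments, densities or domains of attraction are assumed. The distribution of $U$ is not identified, since a bounded symmetric summand of $W$ can be moved into $U$ by changing $\delta$. Call $V$ and $V'$ *confoundable* if $V+W\overset d=V'+W'$ for some symmetric $W$ and $W'$, with independent summands on each side.

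**Proposition 1.** *Let $V$ and $V'$ be independent and bounded below, with survival functions $S$ and $\bar G$. They are confoundable if and only if $\varphi_{V-V'}$ is real near zero. In that case:*

*(a) For every $p>0$, $\mathbb E|V|^p<\infty$ if and only if $\mathbb E|V'|^p<\infty$.*

*(b) $\bar G(x)/S(x)\to1$ as $x\to\infty$, provided that $S>0$ and*
$$
S(x+\sqrt x)/S(x)\to1. \tag{1}
$$

*(c) Suppose that $\mathbb Ee^{tV}<\infty$ for some $t>0$, or that $\varphi_{V+W}$ vanishes on no interval. Then there is an $r$ with $\frac12S(x+r)\le\bar G(x)\le2S(x-r)$ for all $x$.*

Condition (1) covers lognormal tails and all regularly varying tails. Part (c) covers half-normal, exponential and gamma tails.

We now turn symmetrization into a confidence set. Let $F_n$ be the empirical CDF and $\mathrm{KL}(u,p)$ the Kullback–Leibler divergence between Bernoulli distributions. Fix a level $a\in(0,1/2)$. Let $\varepsilon_n$ be the $1-a$ quantile of $\sup_y\mathrm{KL}(F_n(y),F(y))$ for uniform data, and define
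$$
[L(y),R(y)]=\{p\in[0,1]:\mathrm{KL}(F_n(y),p)\le\varepsilon_n\}.
$$
This is the band of Berk and Jones (1979) and Owen (1995). The event $E_n=\{L\le F\le R\}$ has probability at least $1-a$ for every $F$. By Theorem 3.1 of Jager and Wellner (2007), $\varepsilon_n\sim n^{-1}\log\log n$.

Let $\mathcal C_n$ be the set of CDFs $G$ such that
$$
\int[L(v+x)+L(v-x)]\,G(dv)\le1\le\int[R(v+x)+R(v-x)]\,G(dv) \tag{2}
$$
for almost every $x$, and
$$
G\le2R,\qquad \bar G\le2(1-L). \tag{3}
$$
Constraint (2) says that $G$ symmetrizes the data up to sampling error. Constraint (3) prevents $G$ from being much more dispersed than the data. Both are linear in $G$, and neither involves the noise distribution or a tuning parameter. For known noise, Ignatiadis and Wager (2022) project a band for $F$ in a similar way.

To test that the law of $V$ belongs to a family $\mathcal G$, reject when $\mathcal G\cap\mathcal C_n$ is empty. A natural thin-tailed null is the family $\mathcal G_0$ of laws with log-concave survival function. It contains point masses and every shift of a half-normal, truncated normal, exponential or uniform law.

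**Proposition 2.** *Let Assumption 1 hold.*

*(a) On $E_n$, the law of $V$ belongs to $\mathcal C_n$. The test therefore has level $a$ for every $n$, $\mathcal G$ and noise distribution.*

*(b) Suppose no independent $V'$ with law in the weak closure of $\mathcal G$ makes $Z-V'$ symmetric. Then, almost surely, the test rejects for all large $n$. This applies to $\mathcal G_0$ whenever $\mathbb Ee^{tU}=\infty$ for all $t>0$.*

### 2.2 A confidence band for the tail

Suppose $\delta\ge-M$ for a known $M\ge0$, and let $\mathcal C_n^M$ contain the members of $\mathcal C_n$ supported on $[-M,\infty)$. The smallest and largest values of $\bar G(x)$ over $\mathcal C_n^M$ form a simultaneous $1-a$ band for $S$.

Some bound on $\delta$ is needed. Without one, $Z$ censored far in its left tail is itself an admissible $V$ with no noise. If no bound is known, letting $M\to\infty$ slowly gives asymptotic coverage.

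The next condition only describes the width of the band. The user does not need to know $\omega$.

**Assumption 2**

(i) $\omega$ is continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\omega(x)\le K(1+x)^\sigma$ for some $\sigma\in(0,1)$.

(ii) With $q=e^{-2\omega}$, $\ \mathbb P(|Z|\ge x)+\mathbb P(|W|\ge x)\le Kq(x)$ for all $x\ge0$.

This always holds with $q\equiv1$. It also allows Pareto, lognormal and stretched exponential envelopes.

**Proposition 3.** *Let Assumptions 1 and 2 hold and $\delta\ge-M$. On $E_n$, every $G\in\mathcal C_n^M$ satisfies the following.*

*(a) Let $r>M$ and $x\ge4r$, and suppose $\theta=2\mathbb P(Z>r)+3\sqrt{\varepsilon_n}<1$. Then*
$$
(1-\theta)S(x+4r)-\Delta\ \le\ \bar G(x)\ \le\ \frac{S(x-4r)+\Delta}{1-\theta}, \tag{4}
$$
*where*
$$
\Delta=C\left\{\sqrt{\varepsilon_n\,q(x-4r)}+\varepsilon_n+e^{-cr}\right\}.
$$
*The constants $C,c>0$ depend only on $K$, $\sigma$ and the law of $W$. They are uniform over tight families of noise laws.*

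*(b) Suppose $\varphi_W$ is Lipschitz and $|\varphi_W(t)|\ge K^{-1}e^{-K|t|}$. For every $\gamma>0$ there is a constant $r$ such that, for all large $n$ and all $x$,*
$$
\tfrac12S(x+r)-n^{\gamma-1/2}\le\bar G(x)\le2S(x-r)+n^{\gamma-1/2}.
$$

Part (a) is aimed at heavy-tailed inefficiency. Under (1), take $r=\sqrt{x_n}$. Then $\bar G(x_n)/S(x_n)\to1$ uniformly over $\mathcal C_n^M$ whenever $x_n\to\infty$ and
$$
\sqrt{\varepsilon_n\,q(x_n-4\sqrt{x_n})}+\varepsilon_n=o(S(x_n)). \tag{5}
$$
For any noise at all, it suffices that $S(x_n)/\sqrt{\varepsilon_n}\to\infty$.

Part (b) is informative for thin tails too. It covers Laplace noise, logistic noise, and Student-t noise with at least one degree of freedom. Thus a half-normal tail can be traced through Cauchy noise, up to a fixed shift and a factor of two, down to probabilities of nearly $n^{-1/2}$.

The next result shows that sampling error of this size is unavoidable.

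**Proposition 4.** *Let $W$ have a known density with $f_W*f_W\le Kf_W$ and $\inf_{y,\,|v|\le t}f_W(y-v)/f_W(y)>0$ for every $t$. Fix $V\ge-M$ and $\eta>0$. There is a $c>0$ with the following property. For every $n$ and every $x\ge0$ with $S(x)\le1/2$, some $V_1\ge-M$ satisfies*
$$
\mathbb P(V_1>x)\ge S(x)+c\left\{\sqrt{\frac{\mathbb P(W>x)+S(x)}{n}}+\frac1n\right\},
$$
*while samples of size $n$ from $V+W$ and $V_1+W$ are within $\eta$ in total variation.*

Every Student-t density qualifies. When $q$ is polynomial and $\mathbb P(W>x)+S(x)\asymp q(x)$, this matches the sampling terms of $\Delta$ apart from the iterated logarithm in $\varepsilon_n$.

### 2.3 The tail index of inefficiency $U$

Shift the data so that $V\ge0$. Fix $\rho>0$, $B\ge2$ and $0<\alpha_-<\alpha_+$. For $\alpha\in[\alpha_-,\alpha_+]$, let $\mathcal P(\alpha)$ contain the laws on $[0,\infty)$ for which
$$
\Big|S(x)-\sum_{0\le j<\rho}c_jx^{-\alpha-j}\Big|\le Bx^{-\alpha-\rho}\qquad(x\ge1) \tag{6}
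$$
with some $c_0\ge1/B$ and $|c_j|\le B$. The tail index is $\xi_U=1/\alpha$. For $\rho\le1$, this is the usual second-order condition. The additional terms for $\rho>1$ absorb the unknown intercept. Shifted half-t, F and Pareto laws satisfy (6) for every $\rho$, with suitable $B$.

Let $\mathcal W$ be a tight family of symmetric laws with $\mathbb P(|W|\ge x)\le K(1+x)^{-\beta}$. The value $\beta=0$ is allowed and covers any fixed noise. Define
$$
\beta_\alpha=\min(\alpha,\beta),\qquad s(\alpha)=\frac{\rho}{2\rho+2\alpha-\beta_\alpha},
$$
and let $I_n=\{\alpha'\in[\alpha_-,\alpha_+]:\mathcal C_n\cap\mathcal P(\alpha')\ne\emptyset\}$.

**Proposition 5.** *Let Assumption 1 hold. Parts (a) and (b) are uniform over $\alpha\in[\alpha_-,\alpha_+]$, laws of $V$ in $\mathcal P(\alpha)$, and laws of $W$ in $\mathcal W$.*

*(a) On $E_n$, the set $I_n$ contains $\alpha$ and has diameter at most $C\varepsilon_n^{s(\alpha)}$.*

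*(b) There is an estimator, depending on the noise class only through $\beta$, with $\hat\alpha-\alpha=O_p(n^{-s(\alpha_+)})$.*

*(c) Let the noise law be fixed and known. If $\beta<\alpha_+$, suppose that $\beta>0$ and $f_W(y)\asymp(1+|y|)^{-1-\beta}$. Then, for some $c>0$ and all large $n$,*
$$
\inf_{\hat\alpha}\ \sup_{\alpha\in[\alpha_-,\alpha_+]}\ \sup_{\mathcal P(\alpha)}\ \mathbb P\big(|\hat\alpha-\alpha|\ge cn^{-s(\alpha_+)}\big)\ge\tfrac14.
$$

Parts (b) and (c) determine the minimax rate exactly. The set $I_n$ attains it up to a power of $\log\log n$, with finite-sample coverage and without knowledge of $\beta$.

### 2.4 The case with covariates: SFA

Let $Y_i=\mathbf X_i^\intercal\mathbf b_0+Z_i$, with the intercept included in $Z_i$. Given a slope estimator $\hat{\mathbf b}$, let $\hat F_n$ be the empirical CDF of $Y_i-\mathbf X_i^\intercal\hat{\mathbf b}$. Put $d=\sqrt{\varepsilon_n}$. Widen the band by computing $L(y)$ from $\hat F_n(y-d)$ and $R(y)$ from $\hat F_n(y+d)$.

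**Assumption 3**

(i) $\max_i|\mathbf X_i^\intercal(\hat{\mathbf b}-\mathbf b_0)|=o_p(\sqrt{\varepsilon_n})$.

(ii) $Z$ has a density bounded by $Ke^{-\omega(|y|)}$.

Bounded regressors and root-$n$ consistent slopes suffice for (i). The noise may be heteroskedastic.

**Proposition 6.** *Let Assumptions 1–3 hold and use the widened band. Propositions 2(a), 3 and 5(a) hold on an event of probability at least $1-a-o(1)$, with $C\sqrt{\varepsilon_n}$ replacing $3\sqrt{\varepsilon_n}$ in $\theta$. For Proposition 5(a), take $\omega(x)=\frac12\beta_\alpha\log(1+x)$ in Assumption 3. Against the alternatives in Proposition 2(b), power tends to one.*

## 3 An illustration

Let $W$ be Student-t(2), as in one of the designs of Horrace and Wang (2020). Let $U$ be half-normal, exponential, lognormal or half-t(4). In all four cases both tails of $Z$ have index $1/2$, so the self-normalized extremes have the same limit.

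Proposition 2 separates these cases. The test of $\mathcal G_0$ controls size in the first two and is consistent in the last two. By Proposition 1(c), the test of the shifted half-normal family is also consistent against exponential inefficiency, and conversely.

For half-t(4) inefficiency, (5) holds when $x_n=o(\varepsilon_n^{-1/6})$. The band therefore has vanishing relative error down to tail probabilities of nearly $n^{-2/3}$. By Proposition 4, no uniformly valid band has vanishing relative width at $x_n=n^{1/6}$. With $\rho=1$, the rate for the tail index is $n^{-1/8}$, compared with $n^{-1/6}$ if $U$ were observed.

## 4 Concluding remarks

Heavy-tailed noise slows inference on the tail of inefficiency but does not prevent it. An empiricist who rejects normal noise can still examine the tail of $U$ without choosing another noise distribution.

The results use independence and exact symmetry throughout. We do not claim that the horizontal shifts in Proposition 3 are optimal. Coverage holds at every sample size, but we have not evaluated the constants in the width bounds or studied finite-sample power by simulation.

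## Appendix

## A Proofs

Constants $C$ and $c$ may change between displays. A hat on a function or measure denotes its Fourier transform, and $P_W$ is the law of $W$. The variable $V'\sim G$ is independent of everything else. Define the asymmetry of a variable $D$ by
$$
A_D(x)=\mathbb P(D>x)-\mathbb P(D\le-x).
$$
It vanishes almost everywhere exactly when $D$ is symmetric. If $W$ is symmetric and independent of $D$, then $A_{D+W}=A_D*P_W$.

Lemma 1 is a smoothing inequality in the style of Esseen. Lemma 2 is a uniform, weighted form of Wiener's local inversion lemma.

**Lemma 1.** *For $\tau,r>0$ there is a symmetric probability density $k$ with $\hat k=0$ outside $[-\tau,\tau]$ and $\int_{|u|>r}k\le6e^{-\tau r/6}$. For every $D$ and $y$,*
$$
\mathbb P(D>y+r)\le\mathbb P(-D>y-r)+|A_D*k(y)|+12e^{-\tau r/6}. \tag{7}
$$
*If $V,V'\ge-r$, then*
$$
(1-S(r))\,\bar G(y+2r)\le S(y-2r)+|A_{V-V'}*k(y)|+12e^{-\tau r/6}, \tag{8}
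$$
*and the same holds with $S$ and $\bar G$ exchanged.*

*Proof.* Let $j=\max(1,\lfloor\tau r/6\rfloor)$ and $h=\tau/(2j)$, and take $k(u)\propto(\sin(hu)/(hu))^{2j}$. Its transform vanishes outside $[-\tau,\tau]$. The tail bound is trivial if $\tau r<6$. Otherwise $hr\ge3$. Since $\sin u/u\ge1-u^2/6$, we have $\int(\sin u/u)^{2j}du\ge\frac43j^{-1/2}$. The part of this integral over $|u|>3$ is at most $6\cdot9^{-j}$. The ratio is at most $2e^{-j}\le6e^{-\tau r/6}$.

For an independent $\zeta$ with density $k$,
$$
A_D*k(y)=\mathbb P(D+\zeta>y)-\mathbb P(-D+\zeta>y).
$$
Splitting both probabilities according to whether $|\zeta|\le r$ gives (7). For (8), take $D=V'-V$ and note that $A_{-D}=-A_D$ almost everywhere. The event $\{V'>y+2r,\ V\le r\}$ implies $D>y+r$, and $-D>y-r$ implies $V>y-2r$. ∎

**Lemma 2.** *Under Assumptions 1 and 2, there are $\tau_0>0$ and a signed measure $m$ such that*
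$$
\hat m\,\varphi_W=1\ \text{ on }[-\tau_0,\tau_0],\qquad\int e^{\omega(|y|)}|m|(dy)\le C.
$$
*Given $K$ and $\sigma$, both constants are uniform over tight families of noise laws.*

*Proof.* Fix $\sigma'\in(\sigma,1)$. Take a real, even Schwartz function $\kappa$ with $\hat\kappa=1$ on $[-1,1]$, $\hat\kappa=0$ outside $[-2,2]$, and $|\kappa(y)|\le Ce^{-|y|^{\sigma'}}$. A standard Gevrey cutoff $\hat\kappa$ has these properties. Put $\kappa_\tau(y)=\tau\kappa(\tau y)$ and $\nu=\kappa_{\tau_0}-\kappa_{\tau_0}*P_W$. By tightness, we can choose $\tau_0$ so that
$$
\|\nu\|_1\le\mathbb E\min\{2\|\kappa\|_1,\ \tau_0|W|\,\|\kappa'\|_1\}\le1/4.
$$

Assumption 2 gives $\mathbb P(e^{\omega(|W|)}>t)\le Kt^{-2}$. Since $\omega(|\cdot|)$ is subadditive, $\int e^{3\omega(|y|)/2}|\nu(y)|\,dy\le C$. The function $\omega_\gamma(y)=\min\{\omega(|y|),\gamma|y|\}$ is also subadditive, by concavity. Hölder's inequality gives, for any $t>0$,
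$$
\int e^{\omega_\gamma}|\nu|\le\tfrac14e^{\gamma t}+C\Big(\int_{|y|>t}|\nu|\Big)^{1/3}.
$$
Choose $t$ large and then $\gamma$ small, uniformly over the tight family, so that this is at most $1/2$.

Set $m=\sum_{j\ge0}\nu^{*j}$, where $\nu^{*0}$ is the unit mass at zero. Then $\int e^{\omega_\gamma}d|m|\le2$, and $\omega(|y|)-\omega_\gamma(y)$ is bounded in terms of $K$, $\sigma$ and $\gamma$. Finally, $\hat m=1/(1-\hat\nu)=1/\varphi_W$ on $[-\tau_0,\tau_0]$. ∎

Suppose $\hat m\varphi_W=1$ on $[-\tau,\tau]$, and $k$ is integrable with $\hat k=0$ outside that interval. Then $P_W*m*k=k$, so
$$
A_{V-V'}*k=A_{Z-V'}*m*k. \tag{9}
$$
This identity removes the noise. It is used only in the proofs, so $m$ is never estimated.

**Lemma 3.** *Let $L\le F\le R$ be any band, let $w=R-L$, and let $G$ satisfy (2) and (3). For almost every $x$ and every $y\ge0$,*
$$
|A_{Z-V'}(x)|\le\int[w(v+x)+w(v-x)]\,G(dv), \tag{10}
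$$
$$
\mathbb P(|V'|>y)\le2\mathbb P(|Z|\ge y)+2w(y)+2w(-y). \tag{11}
$$
*For the band of Section 2.1, under Assumptions 1 and 2 and on $E_n$,*
$$
|A_{Z-V'}*m(x)|\le C\{\sqrt{\varepsilon_n}\,e^{-\omega(|x|)}+\varepsilon_n\}\quad\text{for almost every }x. \tag{12}
$$

*Proof.* We have $A_{Z-V'}(x)=1-\int[F(v+x)+F(v-x)]\,G(dv)$. Both terms lie between the two integrals in (2), which gives (10). Inequality (11) follows from (3).

For (12) we may assume $\varepsilon_n\le1$. Squared Hellinger distance is at most Kullback–Leibler divergence. Hence each $p\in[L(y),R(y)]$ satisfies $|\sqrt p-\sqrt{F(y)}|\le2\sqrt{\varepsilon_n}$, and likewise for $1-p$ and $1-F(y)$. Therefore
$$
w(y)\le8\sqrt{\varepsilon_n\mathbb P(|Z|\ge|y|)}+4\varepsilon_n\le C\{\sqrt{\varepsilon_n}\,e^{-\omega(|y|)}+\varepsilon_n\}. \tag{13}
$$
With (11), this gives $\mathbb P(e^{\omega(|V'|)}>t)\le C(t^{-2}+\varepsilon_n)$. By subadditivity,
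$$
\begin{aligned}
\mathbb Ee^{-\omega(|V'\pm x|)}&\le\mathbb E\min\{1,e^{\omega(|V'|)-\omega(|x|)}\}\\
&\le\int_0^1\min\{1,Ct^{-2}e^{-2\omega(|x|)}\}\,dt+C\varepsilon_n\le C\{e^{-\omega(|x|)}+\varepsilon_n\}.
\end{aligned}
$$
Inserting (13) in (10) now bounds $|A_{Z-V'}(x)|$ by the right side of (12). Convolution with $m$ preserves this bound, by Lemma 2 and $e^{-\omega(|x-y|)}\le e^{-\omega(|x|)}e^{\omega(|y|)}$. ∎

### Proof of Proposition 1

If $V+W\overset d=V'+W'$, then $\varphi_{V-V'}\varphi_W=|\varphi_{V'}|^2\varphi_{W'}$ is real. So $\varphi_{V-V'}$ is real wherever $\varphi_W\neq0$, and in particular near zero.

Conversely, let $\varphi_{V-V'}$ be real on $[-\tau,\tau]$, and take $\zeta$ from Lemma 1. Using independent copies, set $W=V_1'-V_2'+\zeta$ and $W'=V_1-V_2'+\zeta$. Both have real characteristic functions, and $V+W\overset d=V'+W'$. In this situation $A_{V-V'}*k=0$ for the kernels of Lemma 1, whatever the value of $r$.

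(a) Take $r=x/8$ and $y=x-2r$ in (8). For large $x$, this gives $\bar G(x)\le2S(x/2)+Ce^{-cx}$. The same holds with $S$ and $\bar G$ exchanged.

(b) Let $\ell(t)=\log S(t^2)$. By (1) and monotonicity, $\ell(t+1/3)-\ell(t)\to0$. Thus $\ell(t+u)-\ell(t)\to0$ for every fixed $u$, and $\ell(t)=o(t)$. It follows that
$$
S(x\pm4\sqrt x)\sim S(x),\qquad e^{-c\sqrt x}=o(S(x))\ \text{ for every }c>0. \tag{14}
$$
Apply both versions of (8) with $r=\sqrt x$ and $y=x\mp2r$.

(c) We use the following fact:
$$
\text{if }\varphi_D\text{ is real near zero and }\mathbb Ee^{tD}<\infty\text{ for some }t>0,\text{ then }D\text{ is symmetric.} \tag{15}
$$
Indeed, (7) applied to $-D$ with $y=2r$ gives $\mathbb P(-D>3r)\le\mathbb P(D>r)+12e^{-\tau r/6}$. Both tails of $D$ thus decay exponentially. So $\operatorname{Im}\varphi_D$ is real analytic, and it vanishes everywhere.

Under the first hypothesis of (c), $V-V'$ is symmetric by (15), because $V'$ is bounded below. Under the second, $\varphi_{V-V'}$ is real on a dense set, with the same conclusion. Choose $u$ with $V,V'\ge-u$ and $S(u),\bar G(u)\le1/2$. Then
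$$
\tfrac12\bar G(y+u)\le\mathbb P(V'-V>y)=\mathbb P(V-V'>y)\le S(y-u).
$$
Exchange $V$ and $V'$ for the other inequality, and take $r=2u$. ∎

### Proof of Proposition 2

(a) If $G$ is the law of $V$, then $Z-V'$ is symmetric, so (2) holds on $E_n$. Since $\mathbb P(W\le0)$ and $\mathbb P(W\ge0)$ are at least $1/2$, we have $F\ge G/2$ and $1-F\ge\bar G/2$. This gives (3).

(b) By Pinsker's inequality and the Glivenko–Cantelli theorem, $L$ and $R$ converge uniformly to $F$ almost surely. Fix such a sample path, and suppose $G_n\in\mathcal G\cap\mathcal C_n$ along a subsequence. By (3), the $G_n$ are tight, so a further subsequence converges weakly to some $G$. By (2), for $V_n'\sim G_n$, the essential supremum of $|A_{Z-V_n'}|$ tends to zero. Hence $Z-V'$ is symmetric for $V'\sim G$. This proves the first claim.

Now let $G$ be a weak limit of laws $G_n\in\mathcal G_0$. Choose $u>0$ with $\bar G_n(-u)\ge3/4$ and $\bar G_n(u)\le1/4$ for all $n$. Log-concavity gives $\bar G_n(x)\le3^{-(x-u)/(2u)}$ for $x\ge u$. So $\mathbb Ee^{t(V'-V)}<\infty$ for some $t>0$. If $Z-V'$ were symmetric, $\varphi_{V'-V}$ would be real near zero, and (15) would make $V'-V$ symmetric. Then $\mathbb Ee^{tV}\,\mathbb Ee^{-tV'}<\infty$, contradicting $\mathbb Ee^{tU}=\infty$. ∎

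### Proof of Proposition 3

Pinsker's inequality gives $\sup w\le\sqrt{2\varepsilon_n}$. By (3), both $S(r)$ and $\bar G(r)$ are at most $\theta$. The two versions of (8), at $y=x\mp2r$, therefore yield (4) for any
$$
\Delta\ge\max_\pm|A_{V-V'}*k(x\pm2r)|+12e^{-\tau r/6}. \tag{16}
$$

(a) Take $\tau=\tau_0$. Use (9) and (12), and split the convolution with $k$ at $|u|=r$. For $y\ge r$,
$$
|A_{V-V'}*k(y)|\le C\{\sqrt{\varepsilon_n}\,e^{-\omega(y-r)}+\varepsilon_n+e^{-\tau_0r/6}\}.
$$
Substitution in (16) proves (a). The consequence stated under (5) follows from (14).

(b) For $\tau\ge1$, let $\psi(t)=\hat\kappa(t/\tau)/\varphi_W(t)$. The hypotheses give $\|\psi\|_2+\|\psi'\|_2\le Ce^{5K\tau}$. By Plancherel's theorem and the Cauchy–Schwarz inequality, $\psi=\hat m$ for some $m$ with $\|m\|_1\le Ce^{5K\tau}$. Then (9) and (10) give
$$
\|A_{V-V'}*k\|_\infty\le C\sqrt{\varepsilon_n}\,e^{5K\tau}.
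$$
Take $\tau=\gamma\log n/(10K)$, and fix $r>\max(M,30K/\gamma)$ with $\mathbb P(Z>r)\le1/8$. For large $n$, we have $\theta\le1/2$, and the right side of (16) is at most $\frac12n^{\gamma-1/2}$. Rename $4r$ as $r$. ∎

### Proof of Proposition 4

The second condition on $f_W$ gives $f_Z\ge cf_W$. If $|h|\le tf_W\mathbf 1_{(x,\infty)}$, the first gives $|h*f_W|\le Ctf_Z$. Hence
$$
\int\frac{(h*f_W)^2}{f_Z}\le Ct\|h\|_1\le Ct^2\,\mathbb P(W>x). \tag{17}
$$

Let $V_1$ have law $(1-p)P_V+pH$, with $H$ concentrated on $(x,\infty)$. Then $\mathbb P(V_1>x)-S(x)\ge p/2$. Write $\chi^2$ for the chi-square divergence of $V_1+W$ from $V+W$. There are three choices.

- If $H$ is the law of $W$ given $W>x$, then (17) gives $\chi^2\le Cp^2/\mathbb P(W>x)$.
- If $S(x)>0$ and $H$ is the law of $V$ given $V>x$, then $\chi^2\le p^2/S(x)$, since adding noise cannot increase the divergence.
- For any $H$, the total variation between the two samples is at most $np$.

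That total variation is also at most $\frac12\{(1+\chi^2)^n-1\}^{1/2}$. So $p$ can be a small constant times the largest of $\sqrt{\mathbb P(W>x)/n}$, $\sqrt{S(x)/n}$ and $1/n$. ∎

### Proof of Proposition 5

The shifts in (4) are too costly for general $\rho$. We instead remove the interaction between $V$ and $V'$ by a Richardson-type extrapolation.

Assumption 2 holds uniformly with $\omega(x)=\frac12\beta_\alpha\log(1+x)$ and $\sigma=1/2$. Throughout this proof, $k=\kappa_{\tau_0/2}$. This Schwartz function satisfies (9), has integral one, and has all higher moments zero.

**Lemma 4.** *There are constants $C,x_0,\eta_0>0$ with the following property. Let $V$ and $V'$ have laws in $\mathcal P(\alpha)$ and $\mathcal P(\alpha')$. If $x\ge x_0$, $x^{-\rho}\le\eta\le\eta_0$, and*
$$
|A_{V-V'}*k(y)|\le\eta x^{-\alpha}\quad\text{for all }y\ge x,
$$
*then $|\alpha-\alpha'|\le C\eta$.*

*Proof.* All bounds are uniform over the classes. Let $c_j'$ be the coefficients of $V'$ in (6), and put
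$$
h(y)=\sum_{j<\rho}c_j\,\mathbb E(y+V')^{-\alpha-j},\qquad\tilde h(y)=\sum_{j<\rho}c_j'\,\mathbb E(y+V)^{-\alpha'-j}.
$$
By (6), $\mathbb P(V-V'>y)=h(y)+O(y^{-\alpha-\rho})$ for $y\ge1$.

This expansion survives convolution with $k$. The region $|u|>y/2$ contributes less than any power of $y$. On the remaining region, expand $h(y-u)$ by Taylor's theorem with remainder of order $\lceil\rho\rceil$. Then use $|h^{(l)}(y)|\le Cy^{-\alpha-l}$ and the vanishing moments of $k$. The same applies to $V'-V$, so
$$
h(y)-\tilde h(y)=O(\eta x^{-\alpha}+y^{-\alpha-\rho}+y^{-\alpha'-\rho}),\qquad y\ge x. \tag{18}
$$

The union of the classes is tight. Hence $h(y)\sim c_0y^{-\alpha}$ and $\tilde h(y)\sim c_0'y^{-\alpha'}$ uniformly. For $x_0$ large and $\eta_0$ small, (18) makes the ratio of these leading terms as close to one as we wish at $y=x$ and $y=2x$. It follows that $|\alpha-\alpha'|\le1/2$ and $x^{-\alpha'}\le Cx^{-\alpha}$. The right side of (18) is therefore $O(\eta x^{-\alpha})$.

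Let $Tf(y)=f(2y)$, so that $1-2^\gamma T$ annihilates $y^{-\gamma}$. Fix an integer $J\ge\alpha_++2\rho+1$, and define the commuting operators
$$
\mathcal L_\alpha=\prod_{i=1}^J(1-2^{\alpha+i}T),\qquad
\mathcal L=\mathcal L_\alpha\,\mathcal L_{\alpha'}\prod_{i=0}^J(1-2^{\alpha+\alpha'+i}T).
$$
Write $\mathcal Ly^{-\gamma}=\lambda(\gamma)y^{-\gamma}$. Since $|\alpha-\alpha'|\le1/2$ and $\alpha'\ge\alpha_-$, the number $|\lambda(\alpha)|$ is bounded away from zero. We claim that
$$
\mathcal Lh(y)=c_0\lambda(\alpha)y^{-\alpha}+O(y^{-\alpha-\rho}). \tag{19}
$$

Fix $j<\rho$ and let $\gamma=\alpha+j$. Integration by parts gives
$$
\mathbb E(y+V')^{-\gamma}=y^{-\gamma}-\gamma\int_0^\infty(y+v)^{-\gamma-1}\bar G(v)\,dv.
$$
By homogeneity, $\mathcal L_\alpha(y+v)^{-\gamma-1}=y^{-\gamma-1}g(v/y)$ for a smooth function $g$. The operator annihilates the first $J-j$ Taylor terms in $v$, so
$$
|g(t)|\le C\min(t^{J-j},t^{-\gamma-1}).
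$$
Thus $\int_0^\infty|g(t)|t^{-u}dt\le C$ for $0\le u\le\alpha_++\rho$.

The expansion $\bar G(v)=\sum_{i<\rho}c_i'v^{-\alpha'-i}+O(v^{-\alpha'-\rho})$ holds for all $v>0$, trivially so for $v<1$. Inserting it and substituting $v=ty$ gives
$$
\mathcal L_\alpha\mathbb E(y+V')^{-\gamma}=\mathcal L_\alpha y^{-\gamma}+\sum_{i<\rho}d_{ij}\,y^{-\alpha-\alpha'-i-j}+O(y^{-\gamma-\alpha'-\rho})
$$
for constants $d_{ij}$. The last product in $\mathcal L$ annihilates the sum, and $\mathcal L_\alpha y^{-\gamma}=0$ for $j\ge1$. Summing over $j$ proves (19). By symmetry, its analogue holds for $\tilde h$.

Applying $\mathcal L$ to (18) now yields
$$
\frac{c_0'\lambda(\alpha')y^{-\alpha'}}{c_0\lambda(\alpha)y^{-\alpha}}=1+O(\eta)\qquad\text{at }y=x\text{ and }y=2x.
$$
Dividing the two relations gives $2^{\alpha-\alpha'}=1+O(\eta)$. ∎

*Part (a).* Coverage follows from Proposition 2. For $G\in\mathcal C_n$, (9) and (12) give
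$$
|A_{V-V'}*k(y)|\le C(\sqrt{\varepsilon_n}\,x^{-\beta_\alpha/2}+\varepsilon_n),\qquad y\ge x.
$$
Take $x=\varepsilon_n^{-1/(2\rho+2\alpha-\beta_\alpha)}$. For large $n$, the right side is at most $Cx^{-\alpha-\rho}$, because $\beta_\alpha\le\alpha$. Lemma 4 applies with $\eta=Cx^{-\rho}=C\varepsilon_n^{s(\alpha)}$. Enlarging $C$ covers the remaining $n$.

*Part (b).* Let $x=n^{s(\alpha_+)/\rho}$, $N=\#\{i:|Z_i|\ge x/4\}$ and $p=\mathbb P(|Z|\ge x/4)\le Cx^{-\beta_\alpha}$. For an integer $l\ge1$, form the band
$$
F_n(y)\pm ln^{-1/2}\quad(|y|<x/4),\qquad F_n(y)\pm l\sqrt{N+1}/n\quad(|y|\ge x/4),
$$
truncated to $[0,1]$. The sets defined by (2) and (3) increase with $l$. Take the first one that meets some $\mathcal P(\alpha')$, and let $\hat\alpha$ be a measurable selection of such an $\alpha'$.

Let $l^*$ be the first $l$ for which the band contains $F$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\sup|F_n-F|=O_p(n^{-1/2})$. Applied conditionally on the number of observations in each tail, together with Chebyshev's inequality for those numbers, it gives
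$$
\sup_{|y|\ge x/4}|F_n(y)-F(y)|=O_p(\sqrt{p/n}).
$$
Also, $np/(N+1)$ and $(N+1)/(np+1)$ have expectation at most one. Hence $l^*=O_p(1)$ uniformly, and the width of the $l^*$ band satisfies
$$
w_0:=\sup w=O_p(n^{-1/2}),\qquad w_1:=\sup_{|y|\ge x/4}w(y)=O_p(n^{-1/2}x^{-\beta_\alpha/2}+n^{-1}).
$$

The true law belongs to the $l^*$ set, so the selected law does too. By (10) and (11), $|A_{Z-V'}|\le2w_0$ almost everywhere, and $|A_{Z-V'}(y)|\le10w_1+4w_0p$ for almost every $|y|\ge x/2$. By Lemma 2 and Markov's inequality, $\int_{|u|>x/2}|m*k|\le Cx^{-\beta_\alpha/2}$. So (9) gives
$$
x^\alpha\sup_{y\ge x}|A_{V-V'}*k(y)|=O_p(n^{-1/2}x^{\alpha-\beta_\alpha/2}+n^{-1}x^\alpha)=O_p(x^{-\rho}).
$$
The last step uses that $\alpha-\beta_\alpha/2$ increases with $\alpha$. Lemma 4 gives $\hat\alpha-\alpha=O_p(x^{-\rho})$.

*Part (c).* We use a two-point construction of the type in Hall and Welsh (1984). Keep $x=n^{s(\alpha_+)/\rho}$. For a small $c_*>0$, set $\eta=c_*x^{-\rho}$ and $\alpha=\alpha_+-\eta$. For large $n$, $x^\eta\le2$. Consider the survival functions
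$$
S_0(v)=v^{-\alpha},\qquad S_1(v)=v^{-\alpha}\min\{1,(x/v)^\eta\},\qquad v\ge1.
$$
The first is in $\mathcal P(\alpha)$. The second equals $x^\eta v^{-\alpha_+}$ for $v\ge x$. For $1\le v\le x$,
$$
|S_1(v)-x^\eta v^{-\alpha_+}|\le2\eta v^{-\alpha_+}\log(x/v)\le(2c_*/\rho)\,v^{-\alpha_+-\rho}.
$$
So it is in $\mathcal P(\alpha_+)$ when $c_*\le\rho$. The difference $h$ of the two densities satisfies
$$
|h(v)|\le C\eta\{1+\log(v/x)\}\,v^{-\alpha-1}\mathbf 1\{v>x\}.
$$

If $\beta\ge\alpha_+$, the chi-square divergence before adding noise is at most $C\eta^2x^{-\alpha}\le Cc_*^2/n$.

If $\beta<\alpha_+$, then $|h|\le C\eta x^{\beta-\alpha}f_W\mathbf 1_{(x,\infty)}$ for large $n$. The density $f_W$ meets the conditions of Proposition 4, and $1-S_0(2)$ is bounded away from zero. So (17) holds with a uniform constant. It bounds the divergence after adding noise by $C\eta^2x^{\beta-2\alpha}\le Cc_*^2/n$.

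In either case, the two samples are within $1/2$ in total variation when $c_*$ is small. Under one of them, any estimator errs by at least $\eta/2$ with probability at least $1/4$. ∎

### Proof of Proposition 6

With probability tending to one, every residual is within $d$ of its $Z_i$. On that event,
$$
F_n(y-2d)\le\hat F_n(y-d)\le F_n(y)\le\hat F_n(y+d)\le F_n(y+2d).
$$
Both endpoints of $\{p:\mathrm{KL}(u,p)\le\varepsilon_n\}$ are nondecreasing in $u$. The widened band therefore contains the original band $[L(y),R(y)]$ and lies within $[L(y-2d),R(y+2d)]$. On $E_n$ it covers $F$, and its width is at most
$$
w(y-2d)+w(y+2d)+F(y+2d)-F(y-2d)\le C\{\sqrt{\varepsilon_n}\,e^{-\omega(|y|)}+\varepsilon_n\}.
$$
The proofs of Propositions 2(a), 3 and 5(a) use the band only through coverage and this width bound. The proof of Proposition 2(b) uses only uniform convergence of the band to $F$. That convergence now holds in probability, so the argument applies along almost surely convergent subsequences. ∎

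## B Computational details

A conservative version of the tail band can be computed by linear programming.

1. Obtain $\varepsilon_n$ from the uniform distribution and form the step functions $L$ and $R$.
2. Partition $[-M,\infty)$ into finitely many intervals, with the bounded ones closed on the right. Take their probabilities under $G$ as the unknowns.
3. In (2), replace each $L$ term by its infimum and each $R$ term by its supremum over the interval containing $v$. The coefficients are step functions of $x$, so finitely many constraints remain. Impose (3) at the partition points.
4. Minimize and maximize the mass above each partition point.

Every member of $\mathcal C_n^M$ gives a feasible point, so discretization preserves coverage.
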